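\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\BO}[1]{{\mathcal O}\left(#1\right)}
\newcommand{\Enum}{\textsc{Enum}}

\title{Optimal Cache-Oblivious Triangle Enumeration by Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pagh and Silvestri (PODS 2014) proved that the triangles of a graph with $E$
edges can be enumerated by a randomized cache-oblivious algorithm in
$\BO{E^{3/2}/(\sqrt{M}B)}$ expected I/Os and linear space, where $M\le E$ is the
memory size and $B$ is the block size. We give a short, self-contained proof of
this theorem. A sliding window finds two vertices whose removal lets us halve
two edge lists at once. Three such steps reduce an instance of size $n$ to eight
instances of size at most $n/4$, and the bound follows from a single recurrence.
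The algorithm uses only scans and binary mergesort. It is deterministic, so the
bound holds in the worst case, and it does not need a tall cache.
\end{abstract}

\section{Introduction}

Finding all triangles of a graph is a basic step in network analysis, and it is
the smallest example of a cyclic database join. When the graph does not fit in
memory, the cost that matters is the number of block transfers (I/Os). In the
\emph{enumeration} version of the problem the triangles are not written to disk.
Instead, each triangle must be passed exactly once to a procedure {\tt emit}, at
a moment when its three edges are in internal memory.

Pagh and Silvestri~\cite{PS14} showed that the I/O complexity of this problem is
$\Theta(E^{3/2}/(\sqrt{M}B))$, and their main theorem attains the bound without
knowledge of $M$ and $B$. The reason for the bound is easy to state. If an
instance splits into eight instances of a quarter of the size, then after
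$\log_4(E/M)$ rounds there are $(E/M)^{3/2}$ instances, each solvable in
$\BO{M/B}$ I/Os. The split in~\cite{PS14} is random, so the size drops by a factor
of four only on average, and most of the proof is spent on subproblems that come
out too large. We observe that a split in which \emph{every} subproblem is small
enough is easy to find. This gives:
\begin{itemize}
\item a proof of their main theorem that consists of two elementary lemmas and a
recurrence, with no probability and no degree thresholds;
\item one algorithm that is both deterministic and cache-oblivious, properties
that in~\cite{PS14} belong to two different algorithms.
\end{itemize}

\subsection{State of the art}

Hu, Tao and Chung~\cite{HTC13} gave an algorithm that enumerates triangles in
$\BO{E^2/(MB)}$ I/Os. The optimal cache-oblivious algorithm of~\cite{PS14}, which
builds on a recursion of Jafargholi and Viola~\cite{JV13}, is the closest work to
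ours. It removes the vertices of high degree, colors the others with a 4-wise
independent bit, and recurses on the eight color patterns. Its analysis bounds
the variance of the subproblem sizes by induction, applies Chebyshev's
inequality, and sums over levels and size classes. A second enumeration
algorithm handles the subproblems left at the last level. We keep the eight-way
recursion and the subroutine for triangles through one vertex, and need none of
the rest.

The same paper derandomizes a cache-aware algorithm with small-bias sample spaces,
assuming $M\ge E^{\varepsilon}$, and conjectures that the cache-oblivious
algorithm can be derandomized too. Hu, Qiao and Tao~\cite{HQT15} later obtained the
optimal bound deterministically without that assumption, also for three relations
of different sizes. Their algorithm separates heavy from light values and groups
the light ones into intervals. The thresholds depend on $M$, so it is not
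cache-oblivious. Deng and Tao~\cite{DT24} give an optimal randomized algorithm for
general pattern graphs. We know of no earlier optimal algorithm for triangles that
is both deterministic and cache-oblivious.

Recursive splitting of attribute domains is also used for joins in the RAM model.
Deng, Lu and Tao~\cite{DLT23} cut a join into a constant number of parts, each with
at most half the AGM bound on the output size, and Capelli, Irwin and
Salvati~\cite{CIS24} branch on the bits of the values. Our split controls the
\emph{input} size of each part, which is what decides whether it fits in memory. It
is the two-color case of necklace bisection, due to Goldberg and West~\cite{GW85}
(see also Alon and West~\cite{AW86}), and the sliding-window proof of this case is
folklore. Our contribution is to use it in place of the random coloring. The
resulting recurrence is essentially that of cache-oblivious matrix
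multiplication~\cite{FLPR12}.

\subsection{Our results}

\begin{restatable}{thm}{thmain}\label{th:main}
There is a deterministic cache-oblivious algorithm that enumerates the triangles
of any graph with $E\ge M$ edges using $\BO{\frac{E^{3/2}}{\sqrt{M}B}}$ I/Os,
$\BO{E}$ words on disk and $\BO{E^{3/2}}$ operations, all in the worst case.
\end{restatable}

This implies both the main theorem of Pagh and Silvestri~\cite[Theorem~1]{PS14} and
their deterministic result~\cite[Theorem~2]{PS14}. The I/O bound is optimal by
their lower bound~\cite[Theorem~3]{PS14}, which we do not reprove or use: if every
edge occupies at least one word, then enumerating $t$ triangles takes
$\Omega(t/(\sqrt{M}B))$ I/Os, and a clique has $t=\Theta(E^{3/2})$.

Section~\ref{sec:prelim} fixes the model and proves the two lemmas.
Section~\ref{sec:cobl} presents the algorithm and proves Theorem~\ref{th:main}.

\subsection{Preliminaries}\label{sec:prelim}

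We use the cache-oblivious model~\cite{FLPR12}. Internal memory holds $M$ words,
data moves to and from disk in blocks of $B$ words under an optimal replacement
policy, and the algorithm may not refer to $M$ or $B$. A vertex or an edge takes
$\BO{1}$ words. We assume only that $M\ge c_0B$ for a sufficiently large constant
$c_0$. This covers the tall-cache setting $M=\Omega(B^2)$ of~\cite{PS14}: a tall
cache with $M<c_0B$ has $M$ and $B$ bounded by a constant, and then the I/O bound of
Theorem~\ref{th:main} follows from its bound on operations.

Lists are stored as arrays, and all storage is allocated on one stack. Scanning a
constant number of lists of length $\BO{n}$ side by side takes $\BO{1+n/B}$ I/Os.
We sort with ordinary binary mergesort, which on $\BO{n}$ items uses $\BO{n}$ words,
$\BO{n\log(2+n)}$ operations and
\begin{equation}\label{eq:sort}
\BO{1+\frac{n}{B}\log\left(2+\frac{n}{M}\right)}
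\end{equation}
I/Os. Indeed, each level of merging costs one scan, and after $\BO{\log(2+n/M)}$
levels of recursion each piece fits in memory together with its workspace.

Vertices are ordered by their identifiers. An \emph{instance} is a triple $(R,S,T)$
of sets of directed edges, that is, of ordered pairs of vertices. Its \emph{size} is
$\max(|R|,|S|,|T|)$, and its \emph{triangles} are the triples $(a,b,c)$ with
\[
(a,b)\in R,\qquad (b,c)\in S,\qquad (c,a)\in T .
\]
For a set $X$ of vertices, put
\[
R_X=\{(a,b)\in R : a\in X\},\qquad T_X=\{(c,a)\in T : a\in X\}.
\]
In the two lemmas below, $n$ is the size of the instance, and every list that is
sorted or scanned has length $\BO{n}$. The first lemma is a variant
of~\cite[Lemma~1]{PS14}.

\begin{lemma}\label{lem:vertex}
Given a vertex $p$, the triangles of the form $(p,b,c)$ can be enumerated with
$\BO{1}$ sorts and scans.
\end{lemma}
\begin{proof}
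Sort the edges $(p,b)\in R$ and the edges $(b,c)\in S$ by $b$, and merge them to
list all paths $(p,b),(b,c)$. Each edge of $S$ lies on at most one such path, so
there are at most $n$ paths. Sort the paths and the edges $(c,p)\in T$ by $c$, and
merge again. Each path matches at most one edge. The matches are exactly the
required triangles, and we emit each one while its three edges are at hand.
\end{proof}

\begin{lemma}\label{lem:halve}
If $R$ and $T$ are nonempty, then $\BO{1}$ sorts and scans suffice to find vertices
$p\le q$ such that both of the sets
\[
X_1=\{v : p<v<q\},\qquad X_2=\{v : v<p \text{ or } v>q\}
\]
satisfy $|R_{X_i}|\le |R|/2$ and $|T_{X_i}|\le |T|/2$.
\end{lemma}
\begin{proof}
Make two red beads labeled $a$ for each edge $(a,b)\in R$, and two blue beads
labeled $a$ for each edge $(c,a)\in T$. There are $2m$ beads, where $m=|R|+|T|$.
Sort them by label, breaking ties arbitrarily. For $0\le j\le m$, let $f(j)$ be the
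number of red beads in the window of positions $j+1,\dots,j+m$.

The first and last windows partition the beads, so $f(0)+f(m)=2|R|$, and $|R|$ lies
between $f(0)$ and $f(m)$. Since $|f(j+1)-f(j)|\le 1$, some window has exactly $|R|$
red beads. We find it by sliding the window, with one scan at each of its ends. This
window has $m-|R|=|T|$ blue beads, so the beads outside it also number $|R|$ red and
$|T|$ blue.

Let $p$ and $q$ be the labels of the first and last bead of this window. All beads
with label in $X_1$ are inside the window, and all beads with label in $X_2$ are
outside it. Every edge gave two beads, so $2|R_{X_i}|\le|R|$ and $2|T_{X_i}|\le|T|$
for $i=1,2$.
\end{proof}

\section{Cache-oblivious enumeration}\label{sec:cobl}

\subsection{Algorithm overview}

If one of $R,S,T$ is empty, the procedure $\Enum(R,S,T)$ returns at once. Otherwise
it does the following.
\begin{enumerate}
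\item Find $p$ and $q$, which define $X_1$ and $X_2$, by Lemma~\ref{lem:halve}.
\item Emit the triangles $(a,b,c)$ with $a\in\{p,q\}$ by Lemma~\ref{lem:vertex},
applying it only once if $p=q$.
\item For $i=1,2$ in turn, write the lists $S,T_{X_i},R_{X_i}$ on top of the stack,
call $\Enum(S,T_{X_i},R_{X_i})$, and discard these copies.
\end{enumerate}
Step~3 rotates the three lists, so that successive levels of the recursion split the
three corners of a triangle in turn.

Given an undirected simple graph, we let $R$ and $S$ both consist of its edges
directed from the smaller to the larger endpoint, and let $T$ consist of its edges
directed the other way. This takes one scan and gives an instance of size $E$, on
which we call $\Enum$. Each triangle $\{a,b,c\}$ of the graph corresponds to exactly
one triangle of the instance, the one with $a<b<c$.

\subsection{Analysis}

Suppose that the three lists of a call have at most $n$ edges each. By
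Lemma~\ref{lem:halve}, their lengths along any branch of the recursion are bounded by
\begin{equation}\label{eq:quarter}
(n,n,n)\;\to\;\left(n,\frac n2,\frac n2\right)\;\to\;
\left(\frac n2,\frac n4,\frac n2\right)\;\to\;\left(\frac n4,\frac n4,\frac n4\right).
\end{equation}
Thus \emph{three levels of recursion consist of $\BO{1}$ sorts and scans on $\BO{n}$
items, and leave at most eight calls, each of size at most $n/4$.} In particular, the
recursion terminates.

\subsubsection{Correctness}

Let $(a,b,c)$ be a triangle of $(R,S,T)$. The vertex $a$ belongs to exactly one of
$\{p,q\}$, $X_1$ and $X_2$. Step~2 emits the triangles of the first kind, once each.
By definition, $(a,b,c)$ is a triangle of $(R,S,T)$ with $a\in X_i$ if and only if
$(b,c,a)$ is a triangle of $(S,T_{X_i},R_{X_i})$. By induction on the recursion,
every triangle is emitted exactly once, up to a rotation of its vertices, and nothing
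else is emitted.

\subsubsection{I/O complexity}

\thmain*
\begin{proof}
A call of size at most $n$ keeps $\BO{n+1}$ words on the stack, and
by~\eqref{eq:quarter} the sizes of its descendants decrease geometrically. The call
and all its descendants therefore work within one contiguous region of $\BO{n+1}$
words, which includes its input. Taking $n=E$ gives the space bound.

It also follows that, for a suitable constant $\alpha\in(0,1)$, a call of size at
most $\alpha M$ works within a region of $M/2$ words. Such a region can be loaded once
and kept in memory until the call returns. Let $Q_j$ be the largest number of I/Os
made by a call of size at most $4^j\alpha M$, including its descendants. Then
$Q_0=\BO{M/B}$, and \eqref{eq:sort} and \eqref{eq:quarter} give
\[
Q_j\;\le\;8\,Q_{j-1}+\BO{j\,4^j M/B}\qquad (j\ge1).
\]
Dividing by $8^j$ and summing over $j=1,\dots,k$, we obtain
\[
\frac{Q_k}{8^k}\;\le\;Q_0+\BO{\frac MB\sum_{j\ge1}\frac{j}{2^j}}\;=\;\BO{\frac MB}.
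\]
Choose the least $k$ with $4^k\alpha M\ge E$. Since $E\ge M$, we have
$4^k=\BO{E/M}$, so the number of I/Os is
\[
\BO{8^k\,\frac MB}=\BO{\left(\frac EM\right)^{3/2}\frac MB}
=\BO{\frac{E^{3/2}}{\sqrt M B}} .
\]
This also covers the initial scan. Finally, the number $W_j$ of operations in a call
of size at most $4^j$ satisfies $W_0=\BO{1}$ and $W_j\le 8W_{j-1}+\BO{j4^j}$. The same
summation gives $W_j=\BO{8^j}$, hence $\BO{E^{3/2}}$ operations in total.
\end{proof}

\section{Conclusion}

The optimal I/O bound for triangle enumeration follows from a divide-and-conquer
recurrence once two edge lists can be halved together, and deleting two vertices
always makes this possible. The cost is dominated by the subproblems that just fit in
memory. This is why the extra logarithm of binary mergesort is harmless, and why no
tall cache is needed. Necklace bisection holds for any number of colors, and it is
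natural to ask whether it leads to equally simple cache-oblivious algorithms for
larger patterns.

\end{document}
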